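\documentclass{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}

\title{Tight bounds for locally Delaunay graphs and lenses of unit circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph on a set of points in the plane is locally Delaunay if every edge $uv$ is covered by a disc that contains no further neighbour of $u$ or $v$. In 2004, Pinchasi and Smorodinsky showed that the largest number of edges of such a graph on $n$ points is $\Omega(n^{4/3})$ and $O(n^{3/2})$. We close this gap by proving an upper bound of $O(n^{4/3})$. This has the following consequences.
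\begin{enumerate}[label=(\roman*)]
\item The largest number of edges of a locally Gabriel graph on $n$ points is $\Theta(n^{4/3})$. The previous bounds were $\Omega(n^{5/4})$ and $O(n^{3/2})$.
\item Any $n$ unit circles have $O(n^{4/3})$ pairwise non-overlapping lenses and can be cut into $O(n^{4/3})$ pseudo-segments. Both bounds are tight.
\end{enumerate}
Our main tool is a crossing lemma for edge-coloured graphs that counts only crossings between different colours.
\end{abstract}

\section{Introduction}

Proximity graphs are among the basic objects of Discrete and Computational Geometry. The best known is the Delaunay graph of a finite planar point set, in which two points are adjacent if some disc contains them and no other point of the set. Since it is planar, it has linearly many edges. Motivated by topology control in wireless networks, where a node is aware only of nearby nodes of the network, Kapoor and Li~\cite{KL} studied what happens if each disc has to avoid only the neighbours of the two points.

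\begin{definition}
Let $G$ be a graph whose vertices are distinct points in the plane. We call $G$ \emph{locally Delaunay} if for every edge $uv$ there is a closed disc which contains $u$ and $v$, but no other vertex adjacent to $u$ or to $v$.
\end{definition}

Such graphs can be far from planar. For example, every unit distance graph is locally Delaunay~\cite{PS}, as one sees by taking for each edge the disc of which it is a diameter. The following problem therefore extends the unit distance problem of Erd\H os to a class of graphs defined by inequalities alone.

\begin{problem}[Kapoor--Li~\cite{KL}, Pinchasi--Smorodinsky~\cite{PS}]\label{prob:main}
How many edges can a locally Delaunay graph on $n$ vertices have?
\end{problem}

Kapoor and Li proved an upper bound of $O(n^{5/3})$. To our knowledge, the best bounds until now were the following, obtained in 2004.

\begin{theorem}[Pinchasi--Smorodinsky~\cite{PS}]\label{thm:PS}
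Locally Delaunay graphs on $n$ vertices have $O(n^{3/2})$ edges, and some have $\Omega(n^{4/3})$ edges.
\end{theorem}

Pinchasi and Smorodinsky also showed that the answer drops to $\Theta(n)$ as soon as the disc of $uv$ has to avoid all other vertices within graph distance two of $u$ or $v$. Thus Problem~\ref{prob:main} was the only case in which the order of magnitude remained unknown. We settle it by showing that their lower bound is the truth.

\begin{theorem}\label{thm:main}
Every locally Delaunay graph on $n$ vertices has $O(n^{4/3})$ edges.
\end{theorem}

No general position assumption is needed. Theorem~\ref{thm:main} contains the bound $O(n^{4/3})$ of Spencer, Szemer\'edi and Trotter~\cite{SST} for unit distances. In that special case a power saving has recently been announced~\cite{OAI}, whereas here Theorem~\ref{thm:PS} rules one out.

The proof rests on a variant of the crossing lemma of Ajtai, Chv\'atal, Newborn and Szemer\'edi~\cite{ACNS} and Leighton~\cite{Lei}. In a \emph{drawing} of a simple graph, the vertices are distinct points, and the edges are Jordan arcs which contain no vertex in their interior and pairwise have finitely many common points. Two edges \emph{cross} if they share an interior point.

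\begin{theorem}\label{thm:crossing}
Let $k$ be a positive integer, and let $\Gamma$ be a drawing of an edge-coloured simple graph on $N$ vertices in which adjacent edges of different colours do not cross. Suppose that there are at least $32N$ pairs $(w,i)$ such that the vertex $w$ is incident to at least $k$ edges of colour $i$. Then at least $2Nk^3$ pairs of edges of different colours cross.
\end{theorem}

Sections~\ref{subsec:gabriel}--\ref{subsec:few} describe three consequences of Theorem~\ref{thm:main}.

\subsection{Locally Gabriel graphs}\label{subsec:gabriel}

A graph on a planar point set is \emph{locally Gabriel} if, for every edge $uv$, the closed disc with diameter $uv$ contains no other vertex adjacent to $u$ or to $v$. Kapoor and Li~\cite{KL} showed that these graphs contain no $K_{2,3}$ and hence have $O(n^{3/2})$ edges. Govindarajan and Khopkar~\cite{GK} constructed examples with $\Omega(n^{5/4})$ edges. We improve both bounds.

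\begin{corollary}\label{cor:gabriel}
The maximum number of edges of a locally Gabriel graph on $n$ vertices is $\Theta(n^{4/3})$.
\end{corollary}

\subsection{Cutting unit circles into pseudo-segments}

The \emph{lens} of two unit circles that meet twice is the boundary of the intersection of their discs. It consists of one arc of each circle. Two lenses \emph{overlap} if they share an arc of positive length. Tamaki and Tokuyama~\cite{TT} related families of non-overlapping lenses to the problem of cutting curves into \emph{pseudo-segments}, that is, arcs which pairwise meet at most once.

Pinchasi and Smorodinsky~\cite{PS} used Theorem~\ref{thm:PS} to show that $n$ unit circles have $O(n^{3/2})$ pairwise non-overlapping lenses. Very recently, Chan and Zheng~\cite{CZ} proved that $n$ circles of arbitrary radii can be cut into $O(n^{13/9+\eps})$ pseudo-segments for every $\eps>0$. As far as we know, nothing better was available for unit circles. In this case we determine the order of magnitude.

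\begin{corollary}\label{cor:lenses}
Any $n$ unit circles have $O(n^{4/3})$ pairwise non-overlapping lenses and can be cut into $O(n^{4/3})$ pseudo-segments. Both bounds are tight up to a constant factor.
\end{corollary}

\subsection{Discs containing few neighbours}\label{subsec:few}

We also obtain a tight bound when each disc is allowed to contain some neighbours.

\begin{corollary}\label{cor:few}
Let $1\le s\le n/2$ be an integer, and let $G$ be a graph on $n$ points in the plane. Suppose that for every edge $uv$, some closed disc contains $u$, $v$ and fewer than $s$ other vertices adjacent to $u$ or to $v$. Then $G$ has $O(s^{2/3}n^{4/3})$ edges, and this is tight up to a constant factor.
\end{corollary}

\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec:main} opens with an outline of the argument and contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:crossing}. The corollaries are derived in Section~\ref{sec:applications}, and Section~\ref{sec:concluding} closes with a remark and a question.

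\section{Locally Delaunay graphs}\label{sec:main}

\subsection{Proof outline}

In Sz\'ekely's proof~\cite{Sz} of the unit distance bound, the neighbours of each point are joined by a path along the unit circle around it. Two paths cross at most twice, and comparing this with the crossing lemma gives the bound. In a locally Delaunay graph, the neighbours of a vertex $v$ can still be joined by a natural path, which follows the circles of the edges at $v$. However, this path has many pieces, and two such paths can cross arbitrarily often. Dey~\cite{Dey} overcame a similar difficulty for $k$-sets by charging the crossings of convex chains to common tangents. In our setting, many paths can share a tangent at a common vertex, so this charging does not apply directly.

Instead, we ignore the troublesome crossings. We select a bounded number of classes of edges, called colours, so that wherever two of the relevant arcs of different colours meet, the one of higher colour is steeper. Each vertex gives one path in each colour. Two paths of the same colour may still cross many times, but two paths of different colours meet at most once. Theorem~\ref{thm:crossing} then finishes the proof, provided that many vertices have many edges in every colour.

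To find the colours, we pass to a subgraph maximizing $|E|/|V|^{4/3}$. In such a graph, a constant fraction of the edges join the two sides of a wide annulus. We attach to the circle of each of these edges two numbers $\alpha$ and $\beta$, such that a circle which is larger in both is steeper on both sides of the annulus. The choice of the subgraph prevents the edges at every vertex from being concentrated in $\alpha$, and likewise in $\beta$. The main obstacle is that we need vertices whose edges are spread out in $\alpha$ and $\beta$ simultaneously: conceivably, every edge has one endpoint which varies only in $\alpha$ and another which varies only in $\beta$. We exclude this in Claim~\ref{claim:three}, using that the increments of $\alpha$ and $\beta$ between adjacent edges are nearly equal.

\subsection{Proof of Theorem~\ref{thm:crossing}}

For a drawing $\Gamma$ of an edge-coloured simple graph, let $I(\Gamma)$ be the number of pairs $(w,i)$ such that $w$ is incident to an edge of colour $i$. Let $X(\Gamma)$ be the number of crossing pairs of edges of different colours. As in the well-known probabilistic proof of the crossing lemma, we prove a linear inequality and amplify it by sampling.

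\begin{lemma}\label{lem:weak}
If $\Gamma$ has $N$ vertices, then $I(\Gamma)\le 12N+2X(\Gamma)$.
\end{lemma}

\begin{proof}
Deleting an edge decreases $I(\Gamma)$ by at most $2$, so it suffices to treat the case $X(\Gamma)=0$. Call the connected components of the crossing relation on the edges \emph{clusters}. Every cluster is monochromatic. Let $J$ be the simple bipartite graph in which a vertex of $\Gamma$ is joined to each cluster containing an edge incident to it. Then $I(\Gamma)\le |E(J)|$.

The graph $J$ is planar. Indeed, place a new vertex at every crossing point and in the interior of every uncrossed edge. In the resulting plane multigraph, the new vertices of each cluster induce a connected subgraph, and contracting these subgraphs exhibits $J$ as a minor.

As $\Gamma$ is simple, a cluster of degree $2$ in $J$ is a single uncrossed edge. There are at most $3N$ of these, so they account for at most $6N$ edges of $J$. Suppose that there are $q$ other clusters, accounting for $h$ edges of $J$. These clusters have degree at least $3$, and $J$ is planar and bipartite, so $3q\le h\le 2(N+q)$. Hence $h\le 6N$.
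\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Keep each vertex independently with probability $p=1/k$, and let $\Gamma'$ be the induced drawing. Each of the pairs $(w,i)$ in the statement is counted by $I(\Gamma')$ with probability at least $p(1-(1-p)^k)\ge p/2$. A crossing pair of edges of different colours has four distinct endpoints, so it survives with probability $p^4$. Taking expectations in Lemma~\ref{lem:weak}, we get $16pN\le 12pN+2p^4X(\Gamma)$. Thus $X(\Gamma)\ge 2Nk^3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Every subgraph of a locally Delaunay graph is locally Delaunay. By passing to a subgraph that maximizes $|E|/|V|^{4/3}$, it is enough to prove the theorem for a graph $G$ with $n$ vertices and $m$ edges such that
\begin{equation}\label{eq:balanced}
\text{every set of $xn$ vertices spans at most $x^{4/3}m$ edges.}
\end{equation}
We fix such a graph for the rest of the section. We may assume that $m/n$, and hence also $n$, is larger than a suitable absolute constant.

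For each edge $e=uv$, shrink its disc until both $u$ and $v$ lie on the boundary. Then perturb it among the discs with this property, so that no other vertex lies on the boundary and the other neighbours of $u$ and $v$ remain outside. This is possible since a third point lies on at most one circle through $u$ and $v$. Denote the resulting circle by $C_e$. Distinct edges have distinct circles.

We record three consequences of~\eqref{eq:balanced}.

\begin{lemma}\label{lem:balanced}
The graph $G$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A set of $xn$ vertices is incident to at most $3x^{1/3}m$ edges.
\item If $x\le 1/2$, then at least $xm/5$ edges join a set of $xn$ vertices to its complement.
\item Let $A_1,A_2,\dots$ be sets of at most $\eps m$ edges each. If every vertex is incident to edges from at most $q$ of them, then $\sum_i|A_i|\le q\eps^{1/4}m$.
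\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume that $0<x<1$. Split the complement of the set into at most $1/x$ parts of size at most $xn$. Each part spans at most $(2x)^{4/3}m$ edges together with the set, and $2^{4/3}<3$.

For (b), the number of edges in question is at least $(1-x^{4/3}-(1-x)^{4/3})m\ge x(1-x^{1/3})m\ge xm/5$.

For (c), let $n_i$ be the number of vertices incident to $A_i$. Then $|A_i|=|A_i|^{1/4}|A_i|^{3/4}\le(\eps m)^{1/4}m^{3/4}n_i/n$, and $\sum_i n_i\le qn$.
\end{proof}

\subsubsection{Finding many edges across an annulus}

Let $\eta=1/100$. For a point $z$ of the plane we write $z=(x,y)$. The use of a smallest disc in the next proof is borrowed from Har-Peled's proof of the planar separator theorem~\cite{HP}.

\begin{lemma}\label{lem:annulus}
There is an absolute constant $c>0$ such that, after a similarity transformation, $G$ has a bipartite subgraph $H$ with parts $U$, $V$ and at least $cm$ edges, satisfying the following. We have $|u|\le\eta$ for all $u\in U$ and $|v|\ge 1/\eta$ for all $v\in V$. Moreover, for each edge $e$ of $H$, the disc bounded by $C_e$ is $\{z:F_e(z)\le 0\}$, where
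\[
F_e(z)=\kappa_e|z|^2+y-\theta_ex+\delta_e
\]
for some real numbers $\kappa_e,\theta_e,\delta_e$ with $|\theta_e|\le1$.
\end{lemma}

\begin{proof}
Take a smallest closed disc containing at least $n/100$ vertices, and assume that it is the unit disc around the origin. The disc $|z|\le2$ is covered by $16$ unit squares, each of which lies in a disc of radius less than $1$. So it contains at most $16n/100$ vertices. By Lemma~\ref{lem:balanced}(b), for every $r\in[1,2]$ there are at least $m/500$ edges $uv$ with $|u|\le r<|v|$.

Writing each edge as $uv$ with $|u|\le|v|$ and integrating over $r$, we see that the intervals $[|u|,|v|]\cap[1,2]$ have total length at least $m/500$. Hence at least $m/1000$ of them have length at least $10^{-3}$. The corresponding edges satisfy $|u|\le2$ and $|u-v|\ge10^{-3}$. Cover the disc $|z|\le 2$ by a bounded number of discs of radius $10^{-8}$. One of them contains the endpoint $u$ for a constant fraction of these edges. Move its centre to the origin and scale by $10^6$. The edges in question now satisfy $|u|\le\eta$ and $|v|\ge1/\eta$.

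The disc of such an edge is given by an inequality $\kappa|z|^2+\nu_1x+\nu_2y+\delta\le0$. It is not centred at the origin, as $|u|\ne|v|$, so $(\nu_1,\nu_2)\ne(0,0)$. After a rotation by a suitable multiple of $\pi/2$, at least a quarter of the edges satisfy $|\nu_1|\le\nu_2$. Let $H$ consist of these edges, and divide each inequality by $\nu_2>0$.
\end{proof}

Inversion in the unit circle makes the two parts symmetric. Put $z_u=u$ for $u\in U$ and $z_v=v/|v|^2$ for $v\in V$. Then the point $z_w=(x_w,y_w)$ satisfies $|z_w|\le\eta$ for every vertex $w$ of $H$. Define
\[
F^*_e(z)=\delta_e|z|^2+y-\theta_ex+\kappa_e,
\]
so that $F_e^*(z_v)=F_e(v)/|v|^2$ for $v\in V$. For an edge $e=uv$ of $H$ with $u\in U$, the function $F_e$ vanishes at $z_u$, is non-zero at $z_{u'}$ for all other $u'\in U$, and is positive there if $u'$ is adjacent to $v$. The same holds for $F^*_e$ with the parts exchanged. We will never use the sign of $\kappa_e$. Consequently, every statement below about $U$ and $F_e$ has a counterpart about $V$ and $F_e^*$, obtained by exchanging $\kappa$ and $\delta$.

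\subsubsection{Comparing the slopes of the circles}

For $e=uv$, the equations $F_e(z_u)=F_e^*(z_v)=0$ give $|\delta_e|\le2\eta+\eta^2|\kappa_e|$ and $|\kappa_e|\le2\eta+\eta^2|\delta_e|$. Hence $|\kappa_e|,|\delta_e|\le3\eta$. In the rectangle $Q=[-\eta,\eta]\times[-6\eta,6\eta]$ we therefore have
\[
|z|^2\le37\eta^2,\qquad |F_e(z)-y|<5\eta,\qquad \frac{\partial F_e}{\partial y}=1+2\kappa_ey\ge1-36\eta^2>0.
\]
It follows that the zero set of $F_e$ in $Q$ is the graph of a smooth function $g_e$ on $[-\eta,\eta]$, and that $F_e$ is positive exactly at the points of $Q$ above this graph.

Define
\[
\alpha_e=\theta_e+(\kappa_e+\delta_e)\qquad\text{and}\qquad\beta_e=\theta_e-(\kappa_e+\delta_e).
\]
When two edges $e$ and $f$ are being compared, we write $\Delta\theta=\theta_f-\theta_e$, and similarly for the other parameters. If $g_e$ and $g_f$ meet at $z=(x,y)$, then
\begin{equation}\label{eq:meet}
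|z|^2\Delta\kappa-x\Delta\theta+\Delta\delta=0.
\end{equation}

\begin{lemma}\label{lem:slope}
Let $e,f$ be distinct edges of $H$ with $\alpha_e\le\alpha_f$ and $\beta_e\le\beta_f$. If $g_e(x)=g_f(x)$, then $g_e'(x)<g_f'(x)$.
\end{lemma}

\begin{proof}
The assumption says that $|\Delta\kappa+\Delta\delta|\le\Delta\theta$. Let $z=(x,y)$ be the common point. By~\eqref{eq:meet}, we have $(1-|z|^2)\Delta\kappa=\Delta\kappa+\Delta\delta-x\Delta\theta$, so $|\Delta\kappa|\le2\Delta\theta$. In particular $\Delta\theta>0$, since otherwise $\Delta\theta=\Delta\kappa=\Delta\delta=0$ and $C_e=C_f$. We have $g_e'(x)=(\theta_e-2\kappa_ex)/(1+2\kappa_ey)$, and similarly for $f$. Therefore
\begin{align*}
(1+2\kappa_ey)(1+2\kappa_fy)\bigl(g_f'(x)-g_e'(x)\bigr)&=(1+2\kappa_ey)\Delta\theta-2(x+\theta_ey)\Delta\kappa\\
&\ge(1-36\eta^2-28\eta)\Delta\theta>0.\qedhere
\end{align*}
\end{proof}

The locally Delaunay property enters through the next lemma.

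\begin{lemma}\label{lem:adjacent}
Let $e=uv$ and $f=u'v'$ be distinct edges of $H$, where $u,u'\in U$. Suppose that they are adjacent, or that they are opposite edges of a four-cycle in $H$. Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The numbers $\Delta\theta$, $\Delta\alpha$, $\Delta\beta$ are non-zero and have the same sign, and $3/4\le\Delta\beta/\Delta\alpha\le4/3$.
\item If $\theta_e<\theta_f$ and $u\ne u'$, then $x_u<x_{u'}$, and $g_e(x)=g_f(x)$ for some $x\in(x_u,x_{u'})$. If $\theta_e<\theta_f$ and $v\ne v'$, then $x_v<x_{v'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all cases, $u'$ is adjacent to $v$ and $u$ is adjacent to $v'$. Hence $F_f(z_u)\ge0$ and $F_e(z_{u'})\ge0$, that is,
\begin{equation}\label{eq:swap}
g_e(x_u)\ge g_f(x_u)\qquad\text{and}\qquad g_e(x_{u'})\le g_f(x_{u'}).
\end{equation}
Both inequalities are strict if $u\ne u'$. In particular $g_e$ and $g_f$ meet, and~\eqref{eq:meet} gives $|\Delta\delta|\le\eta|\Delta\theta|+37\eta^2|\Delta\kappa|$. By symmetry, $|\Delta\kappa|\le\eta|\Delta\theta|+37\eta^2|\Delta\delta|$. Adding these, we obtain
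\[
|\Delta\kappa|+|\Delta\delta|\le3\eta|\Delta\theta|\le|\Delta\theta|/7.
\]
Since $C_e\ne C_f$, we have $\Delta\theta\ne0$. Both $\Delta\alpha/\Delta\theta$ and $\Delta\beta/\Delta\theta$ lie in $[6/7,8/7]$, which proves (a).

If $\theta_e<\theta_f$, then by (a) and Lemma~\ref{lem:slope}, the function $g_f-g_e$ has positive derivative at each of its zeros. So it has just one zero, and it is negative to the left of this zero and positive to the right. The first part of (b) now follows from~\eqref{eq:swap}, and the second part follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:C4}
The graph $H$ contains no four-cycle.
\end{lemma}

\begin{proof}
Suppose that $u,u'\in U$ and $v,v'\in V$ form a four-cycle, labelled so that $x_u\le x_{u'}$ and $x_v\le x_{v'}$. Apply Lemma~\ref{lem:adjacent} to the opposite edges $uv'$ and $u'v$. If $\theta_{uv'}<\theta_{u'v}$, we get $x_{v'}<x_v$. Otherwise we get $x_{u'}<x_u$. Both are contradictions.
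\end{proof}

\subsubsection{Choosing the colours}

We now come to the key lemma.

\begin{lemma}\label{lem:colours}
For every positive integer $t$ there is some $\gamma=\gamma(t)>0$ such that, if $m$ is sufficiently large in terms of $t$, there are pairwise disjoint sets $E_1,\dots,E_t\subseteq E(H)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $e\in E_i$, $f\in E_j$ and $i<j$, then $\alpha_e\le\alpha_f$ and $\beta_e\le\beta_f$.
\item At least $\gamma n$ vertices are incident to at least $\gamma m/n$ edges from each of $E_1,\dots,E_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $R$ such that $6t(2/R)^{1/4}<c/2$, and assume that $m\ge R$. Sort the edges of $H$ by increasing $\alpha$, breaking ties arbitrarily, and split the list into $R$ consecutive groups of size at most $2m/R$. We call these groups \emph{columns}. Define $R$ \emph{rows} in the same way using $\beta$. The \emph{cell} $(i,j)$ is the intersection of the $i$th column and the $j$th row.

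A cell is \emph{rich} for a vertex $w$ if it contains at least $cm/(4R^2n)$ edges incident to $w$. We call $w$ \emph{spread} if it has rich cells $(i_1,j_1),\dots,(i_t,j_t)$ with $i_1<\dots<i_t$ and $j_1<\dots<j_t$. It suffices to show that at least $(c/12)^3n$ vertices are spread. Indeed, at least $(c/12)^3R^{-2t}n$ of them then share the same sequence of $t$ cells, and we can take these cells as $E_1,\dots,E_t$.

Suppose that fewer than $(c/12)^3n$ vertices are spread. Delete from $H$ the edges incident to them. By Lemma~\ref{lem:balanced}(a), this removes at most $cm/4$ edges. Delete also every edge whose cell fails to be rich for one of its endpoints. This removes at most $nR^2\cdot cm/(4R^2n)=cm/4$ edges. The remaining graph $H'$ has at least $cm/2$ edges.

Let $w$ be a vertex which is not spread. By Lemma~\ref{lem:adjacent}(a), the functions $\alpha$ and $\beta$ induce the same strict order on the edges at $w$. So the rich cells of $w$ form a chain in the coordinatewise order. Select the first cell of this chain, and then repeatedly select the first cell which is strictly larger in both coordinates than the last selected one. Fewer than $t$ cells are selected, and every rich cell shares a row or a column with a selected cell. Thus we can assign to every vertex $w$ at most $t$ rows and at most $t$ columns which together contain all edges of $H'$ at $w$.

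Let $\mathcal R(w)$ consist of the rows assigned to $w$, together with, for each column assigned to $w$, the first and the last row that contain an edge of $H'$ at $w$ from that column, if there is such an edge. Then $|\mathcal R(w)|\le3t$. Let $A$ be the set of edges of $H'$ whose row belongs to $\mathcal R(w)$ for both endpoints $w$, and let $B=E(H')\setminus A$. Splitting $A$ into rows and applying Lemma~\ref{lem:balanced}(c), we get
\begin{equation}\label{eq:A}
|A|\le3t(2/R)^{1/4}m.
\end{equation}

Every $e\in B$ has an endpoint $w$ such that the row of $e$ is not in $\mathcal R(w)$. The column of $e$ must then be assigned to $w$. By the definition of $\mathcal R(w)$, this column contains an edge adjacent to $e$ in a strictly later row than $e$, and another one in a strictly earlier row.

\begin{claim}\label{claim:three}
No vertex is incident to three edges of $B$ which lie in the same row and in three different columns.
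\end{claim}

\begin{proof}
Suppose that $e_1,e_2,e_3$ are such edges, listed in the order of their columns, and let $L=\alpha_{e_3}-\alpha_{e_1}>0$. Assume first that $\alpha_{e_2}-\alpha_{e_1}\le L/2$. Take an edge $f$ adjacent to $e_1$ which is in the same column as $e_1$ and in a later row. Then $\alpha_f\le\alpha_{e_2}$ and $\beta_f\ge\beta_{e_3}>\beta_{e_1}$. Two applications of Lemma~\ref{lem:adjacent}(a) give
\[
\frac L2\ge\alpha_f-\alpha_{e_1}\ge\frac34(\beta_f-\beta_{e_1})\ge\frac34(\beta_{e_3}-\beta_{e_1})\ge\frac{9L}{16},
\]
a contradiction. Otherwise, $\alpha_{e_3}-\alpha_{e_2}\le L/2$. Take $f$ adjacent to $e_3$, in the same column as $e_3$ and in an earlier row. Then $\alpha_f\ge\alpha_{e_2}$ and $\beta_f\le\beta_{e_1}$, and in the same way $L/2\ge\alpha_{e_3}-\alpha_f\ge9L/16$.
\end{proof}

By the claim, the edges of $B$ at any vertex lie in at most $3t$ columns: the columns assigned to it, and at most two more for each row assigned to it. Splitting $B$ into columns and applying Lemma~\ref{lem:balanced}(c), we get $|B|\le3t(2/R)^{1/4}m$. Together with~\eqref{eq:A}, this yields $cm/2\le6t(2/R)^{1/4}m$, contrary to the choice of $R$.
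\end{proof}

\subsubsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:colours} with $t=33$, and let $k=\lfloor\gamma m/(2n)\rfloor$. As $m/n$ is large, we may assume that $k\ge66/\gamma$. By the symmetry between $U$ and $V$, we may also assume that there is a set $S\subseteq U$ of $N\ge\gamma n/2$ vertices, each incident to at least $2k$ edges from every $E_i$.

We construct a drawing $\Gamma$ on the points $z_u$, $u\in S$. For $v\in V$ and $1\le i\le33$, list the edges of $E_i$ between $v$ and $S$ as $e_1=u_1v,\dots,e_s=u_sv$, in increasing order of $\theta$. By Lemma~\ref{lem:adjacent}(b), we have $x_{u_1}<\dots<x_{u_s}$, and $g_{e_j}$ meets $g_{e_{j+1}}$ strictly between $x_{u_j}$ and $x_{u_{j+1}}$. Join $z_{u_j}$ to $z_{u_{j+1}}$ by an edge of colour $i$, which follows $g_{e_j}$ up to this meeting point and $g_{e_{j+1}}$ afterwards. If $s\ge2$, these edges form an $x$-monotone path $P_{v,i}$.

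By Lemma~\ref{lem:C4}, the graph we have drawn is simple. Each $g_e$ passes through only one point of $U$, so no edge has a vertex in its interior. Each $g_e$ is used by at most two edges of $\Gamma$, on opposite sides of that point, and the circles $C_e$ are distinct. So any two edges have finitely many common points, and $\Gamma$ is indeed a drawing.

Consider two paths $P_{v,i}$ and $P_{v',j}$ with $i<j$. They are the graphs of continuous, piecewise smooth functions $h_1$ and $h_2$ defined on intervals. By Lemma~\ref{lem:colours}(a) and Lemma~\ref{lem:slope}, every one-sided derivative of $h_2-h_1$ at a zero is positive. Hence $h_2-h_1$ has at most one zero, and the two paths have at most one common point. It follows that adjacent edges of different colours do not cross, and that $X(\Gamma)\le(33n)^2$.

Call an edge of $H$ \emph{exceptional} if it is the only member of one of the lists above. There are at most $33n$ exceptional edges. For $u\in S$, each non-exceptional edge $uv\in E_i$ gives an edge of $P_{v,i}$ at $z_u$. So if $z_u$ is incident to fewer than $k$ edges of colour $i$, then more than $k$ edges of $E_i$ at $u$ are exceptional. This happens for at most $33n/k\le\gamma n/2\le N$ of the $33N$ pairs $(u,i)$. Therefore Theorem~\ref{thm:crossing} applies, and
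\[
\gamma nk^3\le2Nk^3\le X(\Gamma)\le(33n)^2.
\]
Since $\gamma$ is an absolute constant, we obtain $k=O(n^{1/3})$, and so $m=O(n^{4/3})$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Lenses and locally Gabriel graphs}

The link between lenses and locally Delaunay graphs goes back to Pinchasi and Smorodinsky~\cite{PS}. We include a proof of the form we need.

\begin{lemma}\label{lem:lenses}
Given pairwise non-overlapping lenses of unit circles, join the centres of the two circles of each lens by an edge. The resulting graph is locally Gabriel.
\end{lemma}

\begin{proof}
Let $uv$ and $uw$ be distinct edges, and let $a,b$ be the common points of the circles around $u$ and $v$. As the two lenses do not overlap, $|a-w|\ge1$ and $|b-w|\ge1$. At least one of these inequalities is strict, because only $u$ and $v$ are at distance $1$ from both $a$ and $b$. Hence the affine function $z\mapsto|z-w|^2-|z-u|^2$ is positive at $(a+b)/2=(u+v)/2$. This means that $w$ is outside the disc with diameter $uv$.
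\end{proof}

For the lower bounds, we bend Elekes's point--line configuration~\cite{El} along two parabolas. A similar use of parabolas appears in Valtr's construction of a norm with many unit distances~\cite{Va}.

\begin{lemma}\label{lem:construction}
For every positive integer $\ell$, there are $3\ell^3$ unit circles forming $\ell^4$ lenses whose arcs on each circle are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $\eps>0$ be sufficiently small in terms of $\ell$. The implicit constants in this proof may depend on $\ell$. For integers $1\le a,b\le\ell$, $1\le p\le\ell^2$ and $1\le q\le2\ell^2$, put
\[
u_{a,p}=\Bigl(\eps a,\ \frac{\eps^2(a^2+2p)}4\Bigr)\qquad\text{and}\qquad v_{b,q}=\Bigl(\eps b,\ 2+\frac{\eps^2(2q-b^2)}4\Bigr).
\]
Then $|u_{a,p}-v_{b,q}|^2=4+2\eps^2(q-p-ab)+O(\eps^4)$. Draw a circle of radius $1+\eps^3$ around each of these $3\ell^3$ points, and consider the $\ell^4$ pairs with $q=p+ab$. The centres of such a pair are at distance $2+O(\eps^4)$, so the circles form a lens whose arcs subtend an angle $O(\eps^{3/2})$.

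The midpoints of these arcs lie on the segment between the centres, which makes a signed angle of $\eps(b-a)/2+O(\eps^3)$ with the vertical. The selected lenses on the circle around $u_{a,p}$ have distinct values of $b$, and those on the circle around $v_{b,q}$ have distinct values of $a$. So on each circle the midpoints of the arcs are at angular distance at least $\eps/3$ from each other, and the arcs are disjoint. It remains to rescale.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gabriel}]
Locally Gabriel graphs are locally Delaunay, so Theorem~\ref{thm:main} gives the upper bound. The lower bound follows from Lemmas~\ref{lem:lenses} and~\ref{lem:construction}, applied with $\ell=\lfloor(n/3)^{1/3}\rfloor$.
\end{proof}

To pass from lenses to cuts, we use the following piercing theorem.

\begin{theorem}[Alon~\cite{Al}]\label{thm:alon}
Let $\mathcal F$ be a finite family of non-empty subsets of the line, each a union of at most $d$ closed intervals. If $\mathcal F$ has no $\nu+1$ pairwise disjoint members, then some set of at most $2d^2\nu$ points meets every member of $\mathcal F$.
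\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:lenses}]
The bound on non-overlapping lenses follows from Lemma~\ref{lem:lenses} and Theorem~\ref{thm:main}. For the second bound, first cut each circle into three equal pieces. If two pieces meet twice, then they contain the two arcs of a lens. Place the $3n$ pieces disjointly on a line, so that each such lens becomes a union of two intervals. Shorten these intervals slightly at both ends, so that two of the unions are disjoint exactly when the lenses do not overlap. By Theorem~\ref{thm:alon}, there are $O(n^{4/3})$ points meeting all the unions. Cutting at these points leaves pseudo-segments.

Lemma~\ref{lem:construction} shows that both bounds are tight, since each of its lenses requires a separate cut.
\end{proof}

\subsection{Discs containing few neighbours}

\begin{proof}[Proof of Corollary~\ref{cor:few}]
Select each vertex independently with probability $p=1/(2s)$, and let $N$ be the number of selected vertices. Keep an edge $uv$ if $u$ and $v$ are selected, but no other neighbour of $u$ or $v$ in its disc is selected. The edges we keep form a locally Delaunay graph, and each edge is kept with probability at least $p^2(1-p)^s\ge p^2/2$. As $pn\ge1$, we have $\mathbb E[N^{4/3}]\le\mathbb E[N^2]^{2/3}\le(2p^2n^2)^{2/3}$. Theorem~\ref{thm:main} now gives $p^2|E(G)|=O((pn)^{4/3})$, which is the required bound.

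For tightness, let $r=\lceil s/2\rceil$, and take a locally Delaunay graph with $\lfloor n/r\rfloor$ vertices and $\Omega((n/r)^{4/3})$ edges. Enlarge its discs slightly, replace each vertex by $r$ points very close to it, and replace each edge by a copy of $K_{r,r}$. Each new edge has a disc containing $2r-2<s$ other neighbours of its endpoints, and there are $\Omega(r^2(n/r)^{4/3})=\Omega(s^{2/3}n^{4/3})$ edges.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Crossings between different colours}

We have not optimized the constant $32$ in Theorem~\ref{thm:crossing}, but it cannot be lowered to $2$. Indeed, given any graph with red and blue edges, one can place the vertices on a line and draw the red edges above it and the blue edges below it. Then no two edges of different colours cross.

\subsection{Pseudo-discs}

A family of \emph{pseudo-discs} is a family of regions bounded by Jordan curves, any two of which meet at most twice. The definition of a locally Delaunay graph makes sense for any such family. Our proof uses Euclidean geometry to find the annulus and to compare the increments of $\alpha$ and $\beta$, and we do not know whether this can be avoided.

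\begin{question}
Let $G$ be a graph on $n$ points and let $\mathcal D$ be a family of pseudo-discs. Suppose that for every edge $uv$, some member of $\mathcal D$ contains $u$ and $v$, but no other vertex adjacent to $u$ or to $v$. Must $G$ have $O(n^{4/3})$ edges?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACNS} M.~Ajtai, V.~Chv\'atal, M.~Newborn and E.~Szemer\'edi, Crossing-free subgraphs, \emph{Ann. Discrete Math.} 12 (1982), 9--12.

\bibitem{Al} N.~Alon, Piercing $d$-intervals, \emph{Discrete Comput. Geom.} 19 (1998), 333--334.

\bibitem{CZ} T.~M.~Chan and D.~W.~Zheng, Cutting circles and parabolas into fewer pseudosegments, arXiv:2612.08300, 2026.

\bibitem{Dey} T.~K.~Dey, Improved bounds for planar $k$-sets and related problems, \emph{Discrete Comput. Geom.} 19 (1998), 373--382.

\bibitem{El} G.~Elekes, Sums versus products in number theory, algebra and Erd\H os geometry, in \emph{Paul Erd\H os and his Mathematics II}, Bolyai Soc. Math. Stud. 11, 2002, 241--290.

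\bibitem{GK} S.~Govindarajan and A.~Khopkar, On locally Gabriel geometric graphs, arXiv:1207.4082, 2012.

\bibitem{HP} S.~Har-Peled, A simple proof of the existence of a planar separator, arXiv:1105.0103, 2011.

\bibitem{KL} S.~Kapoor and X.-Y.~Li, Proximity structures for geometric graphs, \emph{Internat. J. Comput. Geom. Appl.} 20 (2010). Preliminary version in WADS 2003.

\bibitem{Lei} F.~T.~Leighton, \emph{Complexity Issues in VLSI}, MIT Press, 1983.

\bibitem{OAI} OpenAI, A power saving for planar unit distances, preprint, 2026.

\bibitem{PS} R.~Pinchasi and S.~Smorodinsky, On locally Delaunay geometric graphs, in \emph{Proc. 20th Annual Symposium on Computational Geometry}, 2004, 378--382.

\bibitem{SST} J.~Spencer, E.~Szemer\'edi and W.~T.~Trotter, Unit distances in the Euclidean plane, in \emph{Graph Theory and Combinatorics}, Academic Press, 1984, 293--303.

\bibitem{Sz} L.~A.~Sz\'ekely, Crossing numbers and hard Erd\H os problems in discrete geometry, \emph{Combin. Probab. Comput.} 6 (1997), 353--358.

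\bibitem{TT} H.~Tamaki and T.~Tokuyama, How to cut pseudoparabolas into segments, \emph{Discrete Comput. Geom.} 19 (1998), 265--290.

\bibitem{Va} P.~Valtr, Strictly convex norms allowing many unit distances and related touching questions, manuscript, 2005.

\end{thebibliography}

\end{document}
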